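\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,tikz,hyperref}
\usetikzlibrary{calc}

\newcommand{\Mf}{\mathfrak{M}}
\newcommand{\Mt}{\widetilde{\mathfrak{M}}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\Min}{\mathbf{Min}}
\newcommand{\LC}{\mathbf{LC}}
\newcommand{\RLC}{\mathbf{RLC}}
\newcommand{\WRLC}{\mathbf{WRLC}}
\newcommand{\ELC}{\mathbf{ELC}}
\newcommand{\BLC}{\mathbf{BLC}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\phi}{\varphi}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
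\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{intheorem}{Theorem}

\title{Euclidean log curves and smooth compactifications of the stacks of enriched structures of every level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
The stack of enriched curves is the first term of a filtration $\Mt^{\le r}$ of Holmes's universal N\'eron-model-admitting stack. Spelier compactified it by a smooth modular log blowup of the stack of curves, but his compactifications for $r>1$ are singular. For every $r$ we construct a smooth modular log blowup that compactifies $\Mt^{\le r}$, and hence the stack of $r$-rich log curves. It adds no divisor to $\Mt^{\le r}$. The moduli problem asks that a version of Euclid's algorithm can be run on the edge lengths of the dual graph. The same algorithm gives a tower of such compactifications, related locally by blowups in smooth centres. We also show that the stack of $r$-rich log curves has a smooth compactification without new divisors exactly when $r\le2$, and that it always has a simplicial one.
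\end{abstract}

\section{Introduction}
An enriched structure on a nodal curve, in the sense of Main\`o \cite{maino}, records the line bundles that the components define in a regular smoothing. Biesel and Holmes \cite{BH} constructed the moduli stack of these structures over the stack $\Mf$ of prestable curves. They identified it with the first of the open substacks
\[
\Mt^{\le1}\subset\Mt^{\le2}\subset\cdots
\]
that exhaust the universal N\'eron-model-admitting stack $\Mt$ of Holmes \cite[Section~12]{holmes}.

Spelier \cite[Theorem~3]{spelier} described $\Mt$ by log curves. It parametrises those for which, on each circuit-connected component of the dual graph, the edge lengths are integer multiples $\lambda_e a$ of one element $a$ of the characteristic monoid. The open substack $\Mt^{\le r}$ is given by $\lambda_e\le r$. Inside it lies Spelier's stack $\Min(\RLC_r)$ of \emph{$r$-rich} log curves, given by $\lambda_e\mid r$.

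By a \emph{compactification} of such a stack we mean a dense open immersion into a stack that is proper and representable over $\Mf$. We call it \emph{small} if the complement has codimension at least two. One cannot ask for more, since these stacks already fail to be proper over the codimension two locus of $2$-gons.

Spelier compactifies $\Min(\RLC_r)$ by a log blowup $\Min(\WRLC_r)$ of $\Mf$, the stack of weakly $r$-rich log curves \cite[Theorems~2 and~4]{spelier}. He proves that it is smooth for $r=1$ and singular for every $r>1$. Canonical desingularisation of cone complexes \cite[Theorem~4.6.1]{wlodarczyk} then gives some smooth compactification, but never a small one when $r>1$ (Remark~\ref{rem:notsmall}). Our main theorem gives smooth, small and modular compactifications at all levels.

\begin{intheorem}[Theorem~\ref{thm:tower}, Proposition~\ref{prop:one}]\label{in:tower}
For every $r\ge1$, the stack $\Min(\ELC_r)$ of $r$-Euclidean log curves is smooth over $\Z$ and is a small compactification of $\Mt^{\le r}$. In particular it is a smooth modular compactification of $\Min(\RLC_r)$. These stacks form a tower
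\[
\cdots\to\Min(\ELC_3)\to\Min(\ELC_2)\to\Min(\ELC_1)=\Min(\WRLC_1)\to\Mf
\]
in which each map is, locally on $\Mf$, a composite of blowups in smooth strata. For each $n$, they are log blowups of $\Mf$ over the locus of curves with at most $n$ nodes.
\end{intheorem}

After base change to $\overline{\mathcal M}_{g,k}$ we thus obtain smooth proper Deligne--Mumford stacks, projective over $\overline{\mathcal M}_{g,k}$.

The moduli problem is elementary. Call a non-empty set of edges of a graph \emph{linked} if contracting all the other edges leaves a circuit-connected graph. The \emph{height} $h(u)$ of a vector $u$ is its largest entry. We order the subsets of a list \emph{lexicographically}: $I$ precedes $J$ if the first element of their symmetric difference lies in $I$. In particular a set precedes its proper subsets.

\begin{definition}\label{def:euclid}
Consider a connected graph with edge set $E$ and lengths $\ell\colon E\to M$ in a sharp fs monoid. The \emph{algorithm of level $r$} maintains a list of pairs $(u_i,y_i)\in\N^E\times(M\setminus\{0\})$ with $\ell=\sum y_iu_i$. It starts from the expansion of $\ell$ in unit vectors, listed in any order, and repeats the following steps.
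\begin{enumerate}
\item Call a set $I$ of at least two entries \emph{admissible} if $u_I=\sum_{i\in I}u_i$ has linked support and height at most $r$. If there is none, the algorithm \emph{succeeds} and stops.
\item Among the admissible $I$ that minimise $h(u_I)$, take the lexicographically first. If $\{y_i:i\in I\}$ has no smallest element, the algorithm \emph{fails}.
\item Otherwise subtract the smallest element $y$ from each $y_i$ with $i\in I$. Insert $(u_I,y)$ directly after the entries whose support is at least as large as that of $u_I$, and delete the entries with coefficient zero.
\end{enumerate}
A log curve is \emph{$r$-Euclidean} if the algorithm succeeds on its tropical curve at every geometric point of the base.
\end{definition}

We will prove that the outcome does not depend on the initial order of the edges.

\begin{example}
On a triangle every non-empty set of edges is linked. Let $M$ be free on $a,b,c$, and let $\ell=(2a+2b+c,\,2a+b,\,a)$. The algorithms of level $1$ and $2$ end with
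\begin{align*}
\ell&=a(1,1,1)+(a+b)(1,1,0)+(b+c)(1,0,0),\\
\ell&=a(2,2,1)+b(2,1,0)+c(1,0,0)
\end{align*}
respectively. At level $3$ one must next compare $a$ with $c$. So this curve is $2$-Euclidean and not $3$-Euclidean. Figure~\ref{fig} shows the subdivision of $\R^3_{\ge0}$ that describes $\Min(\ELC_2)$ near a triangle.
\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick]
\coordinate (A) at (90:2.8);
\coordinate (B) at (210:2.8);
\coordinate (C) at (330:2.8);
\coordinate (O) at (0,0);
\draw (A)--(B)--(C)--cycle;
\foreach \pa/\pb/\pc in {A/B/C,A/C/B,B/A/C,B/C/A,C/A/B,C/B/A}{
\coordinate (m) at ($(\pa)!0.5!(\pb)$);
\coordinate (w) at ($(m)!0.2!(\pc)$);
\coordinate (z) at ($(\pa)!0.3333!(\pb)$);
\coordinate (t) at ($(\pa)!0.75!(O)$);
\draw (\pa)--(O)--(m) (\pa)--(w)--(z) (w)--(t);}
\end{tikzpicture}
\caption{A slice of the level $2$ fan of the triangle. Its rays are the $19$ primitive vectors in $\{0,1,2\}^3$.}
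\label{fig}
\end{figure}

The stack $\Mf$ is not quasi-compact, and the last sentence of Theorem~\ref{in:tower} bounds the number of nodes. A variant of the algorithm removes this bound at the cost of the tower, and the cost is unavoidable.

\begin{intheorem}[Theorem~\ref{thm:single}, Proposition~\ref{prop:notboth}]\label{in:single}
For every $r\ge1$, the stack $\Mt^{\le r}$ has a smooth small modular compactification $\Min(\BLC_r)$ which is the log blowup of all of $\Mf$ in a single log ideal. No sequence of smooth small compactifications of the $\Mt^{\le r}$ given by systems of fans (Definition~\ref{def:system}) both has this property and forms a tower.
\end{intheorem}

Finally we determine which bounds on the integers $\lambda_e$ allow such results. Let $D$ be a finite non-empty set of positive integers, closed under taking divisors. Let $\Mt^D\subset\Mt$ be the open substack given by $\lambda_e\in D$.

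\begin{intheorem}[Propositions~\ref{prop:simplicial} and~\ref{prop:necessary}]\label{in:D}
The stack $\Mt^D$ always has a small compactification given by simplicial fans. It has a smooth small compactification if and only if $D=\{1,\dots,r\}$ for some $r$. In particular, $\Min(\RLC_r)$ has a smooth small compactification if and only if $r\le2$.
\end{intheorem}

Several ingredients have a history. At level one, the sequence of blowups goes back to Main\`o \cite{maino}, and its fan was described by Abreu and Pacini \cite{AP}. Its cones are nested sets in the sense of De Concini and Procesi \cite{DP}. Unimodular triangulations whose vertices are all rational points of bounded denominator are called Farey nets. They were proposed by Hurwitz and studied by M\"onkemeyer \cite{monkemeyer} and Grabiner \cite{grabiner}, and we take from that theory the idea of inserting mediants in order of height. Subtracting the smallest coordinate from the others is the step of the fully subtractive continued fraction algorithm; see \cite{KvS}.

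The difficulty in our setting is that the fans must respect all automorphisms and contractions of graphs, and must leave the cones of $\Mt^{\le r}$ undivided. The last condition prevents us from first sorting the edges by length. As a result the height is not linear on the cones, and we use mediants of more than two vectors.

\section{Conventions and notation}
We work over $\Z$, and all log structures are fine and saturated (fs). A sharp fs monoid $M$ is ordered by $a\le b$ if $b-a\in M$. As in \cite{spelier}, $\LC$ is the stack of log curves over log schemes, and $\Min(X)$ is the algebraic stack with log structure that represents $X$. Thus $\Min(\LC)=\Mf$ by \cite{kato}.

\subsection{Graphs}
Graphs are finite and connected, and may have loops and multiple edges. Let $\Gamma$ have edge set $E$. For $S\subset E$, write $\Gamma_S$ for the graph obtained by contracting $E\setminus S$. A \emph{cut} is a minimal disconnecting set of edges. We use two standard facts (see \cite[Sections~4 and~6]{spelier}). Two distinct edges lie in the same circuit-connected component exactly when they lie in a common cut. The cuts of $\Gamma_S$ are the cuts of $\Gamma$ contained in $S$.

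It follows that singletons and cuts are linked, and that the union of two intersecting linked sets is linked. A subset of $S$ is linked in $\Gamma_S$ exactly when it is linked in $\Gamma$. Every $S$ is the disjoint union of its maximal linked subsets. We call these the \emph{blocks} of $S$; they are the circuit-connected components of $\Gamma_S$.

\begin{definition}
An \emph{atom} of $\Gamma$ is a primitive vector in $\N^E$ with linked support. Two atoms \emph{overlap} if their supports meet, and are \emph{disjoint} otherwise.
\end{definition}

\subsection{Fans and log stacks}
Fans are finite and rational; see \cite{CLS} for toric geometry. We identify a simplicial cone with its set of primitive generators. We say that $\ell\in M^E$ \emph{lies on} a fan in $\R^E_{\ge0}$ if the induced map $\Hom(M,\R_{\ge0})\to\R^E_{\ge0}$ has image in one cone. For a smooth fan this means, since $M$ is saturated, that
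\[
\ell=\sum_{u\in\sigma}y_uu\qquad\text{with }y_u\in M\setminus\{0\}
\]
for some cone $\sigma$. This \emph{expansion} of $\ell$ is unique.

\begin{definition}\label{def:system}
A \emph{system of fans} $\Sigma$ assigns to every graph a fan $\Sigma(\Gamma)$ in $\R_{\ge0}^E$, compatibly with isomorphisms, such that $\Sigma(\Gamma_S)$ consists of the cones of $\Sigma(\Gamma)$ contained in $\R^S_{\ge0}$. It is a \emph{system of subdivisions} if each $\Sigma(\Gamma)$ has support $\R^E_{\ge0}$.

A \emph{polarisation} of a system of subdivisions is a collection of functions $\phi_\Gamma\colon\R^E_{\ge0}\to\R_{\ge0}$, compatible with isomorphisms and with restriction to faces, which have integer slopes and are \emph{strictly concave}. The last condition means that $\phi_\Gamma$ is concave and its maximal domains of linearity are the maximal cones of $\Sigma(\Gamma)$.
\end{definition}

Let $\LC_\Sigma\subset\LC$ consist of the log curves whose edge lengths at each geometric point lie on the fan of the dual graph. By the deformation theory of nodes, $\Mf$ is covered by \emph{charts}. A chart is a smooth map $U\to\Mf$ from a scheme, together with a graph $\Gamma$ and a strict smooth map $U\to\A^E$ given by smoothing parameters. The dual graph at a point of $U$ is $\Gamma_S$, where $S$ is the set of coordinates that vanish there. The following dictionary is standard; compare \cite{CCUW}.

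\begin{proposition}\label{prop:dictionary}
The stack $\LC_\Sigma$ is represented by an algebraic stack with log structure $\Mf_\Sigma$. Its pullback to a chart is $U\times_{\A^E}X_{\Sigma(\Gamma)}$, where $X_{\Sigma(\Gamma)}$ is the toric scheme of $\Sigma(\Gamma)$. Moreover:
\begin{enumerate}
\item $\Mf_\Sigma$ is smooth over $\Z$ if the fans are smooth, and proper over $\Mf$ if they are subdivisions.
\item A system of subfans gives a dense open substack. Its complement has codimension at least two exactly when the subfans contain all rays.
\item If $\Sigma$ has a polarisation, then $\Mf_\Sigma$ is the log blowup of $\Mf$ in a log ideal. A polarisation on graphs with at most $n$ edges gives the same conclusion over the locus of curves with at most $n$ nodes.
\end{enumerate}
\end{proposition}
\begin{proof}
A map of log schemes $T\to\A^E$ has at most one lift to $X_{\Sigma(\Gamma)}$. It has one exactly when, at each geometric point $t$, the map $\Z^E\to\Mbar_{T,t}^{\rm gp}$ sends $\sigma^\vee\cap\Z^E$ into $\Mbar_{T,t}$ for some cone $\sigma$. By compatibility with faces, this is the condition defining $\LC_\Sigma$. So the pullback of the subfunctor $\LC_\Sigma$ to each chart is represented as stated, and descent gives $\Mf_\Sigma$. Parts (1) and (2) follow from their toric versions, because $U\to\A^E$ is smooth.

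For (3), put $I_\Gamma=\{m\in\N^E:\langle m,\cdot\rangle\ge\phi_\Gamma\}$. This ideal contains the linear pieces of $\phi_\Gamma$, so its log blowup has fan $\Sigma(\Gamma)$. The projection $\N^E\to\N^S$ maps $I_\Gamma$ into $I_{\Gamma_S}$. It maps onto $I_{\Gamma_S}$, since $\phi_\Gamma$ is Lipschitz and we may take the coordinates outside $S$ large. Hence the $I_\Gamma$ glue to a log ideal.
\end{proof}

Call a cone \emph{aligned} if it is spanned by disjoint atoms whose supports are the blocks of their union. Faces of aligned cones are aligned, and distinct aligned cones have disjoint relative interiors. For $D$ as in the introduction, the aligned cones whose atoms have all non-zero entries in $D$ therefore form a system of fans $\mathcal A_D$. A tropical curve lies on $\mathcal A_D$ exactly when on each block its lengths are $\lambda_ea$ with $\lambda_e\in D$. So
\[
\Mt^D=\Mf_{\mathcal A_D},
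\]
which the reader may take as the definition. For $D=\{1,\dots,r\}$ this is $\Mt^{\le r}$, and for $D$ the set of divisors of $r$ it is $\Min(\RLC_r)$.

\section{The tropical construction}
In this section we build smooth subdivisions $\Sigma_r$ of $\R^E_{\ge0}$, using a total order on $E$. We then show that Definition~\ref{def:euclid} computes them and that the order is irrelevant.

\subsection{The fans}
Let $P$ be a cone of a smooth fan, with $|P|\ge2$. The \emph{star subdivision} at $P$ inserts the ray $v=\sum_{u\in P}u$. It removes exactly the cones containing $P$. It adds the cones $\{v\}\cup\tau$ for which $\tau\cup P$ was a cone and $P\not\subset\tau$. The new fan is smooth, and corresponds to the blowup in the smooth closed stratum of $P$.

Let $\Sigma_0$ be the fan of faces of $\R^E_{\ge0}$. We pass from $\Sigma_{m-1}$ to $\Sigma_m$ in \emph{round $m$}, which inserts all atoms of height $m$ other than unit vectors. The rays present at any time are kept in \emph{list order}: larger supports come first, supports of equal size are ordered by time of insertion, and the unit vectors are ordered like $E$.

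We will show that each atom $v$ to be inserted in round $m$ is the sum of the generators of a cone $P(v)$ of $\Sigma_{m-1}$. This cone is unique, as it contains $v$ in its relative interior. Round $m$ performs the star subdivisions at the cones $P(v)$ in lexicographic order. Since a set precedes its proper subsets, each $P(v)$ remains a cone until its turn.

\begin{definition}
A simplicial fan whose rays are atoms is \emph{nested} if, whenever the union of the supports of the generators of a cone is linked, this union is the support of one of the generators.
\end{definition}

In a cone of a nested fan, if $w$ and $u$ overlap and $w$ comes before $u$, then $\supp u\subset\supp w$. If in addition $h(w+u)=m$, we call $u$ a \emph{partner} of $w$ for round $m$.

\begin{lemma}\label{lem:mediant}
Let $m\ge2$. Suppose that $\Sigma_{m-1}$ is a smooth nested subdivision whose rays are the atoms of height less than $m$. Then the atoms of height $m$ are exactly the sums $w+u_1+\dots+u_k$, where $k\ge1$, the set $\{w,u_1,\dots,u_k\}$ is a cone of $\Sigma_{m-1}$, and the $u_i$ are pairwise disjoint partners of $w$.
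\end{lemma}
\begin{proof}
Such a sum is primitive by smoothness. It has the support of $w$, and it has height $m$ because the $u_i$ are disjoint.

Conversely, let $v$ be an atom of height $m$, with expansion $v=\sum_{u\in P}a_uu$. The $a_u$ are positive integers, and $|P|\ge2$ since $v$ is primitive and not a ray. By nestedness the first member $w$ of $P$ has the same support as $v$.

Let $u,u'\in P$ be distinct and overlapping. Then $u+u'$ is an atom and is not a ray, so $u_e+u'_e\ge m$ for some edge $e$. Both terms are less than $m$, so both are positive. On the other hand $v_e\le m$. Hence $a_u=a_{u'}=1$ and every other member of $P$ vanishes at $e$. Also $h(u+u')=m$, because $u+u'\le v$. As $w_e>0$, one of $u,u'$ is $w$.

So the members other than $w$ are pairwise disjoint. Each of them overlaps $w$, so each is a partner of $w$, and all the coefficients are $1$.
\end{proof}

\begin{proposition}\label{prop:fans}
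For every $m\ge1$, round $m$ is defined, and $\Sigma_m$ is a smooth nested subdivision whose rays are the atoms of height at most $m$.
\end{proposition}
\begin{proof}
An atom of height one is the indicator vector $1_S$ of a linked set $S$, and $P(1_S)$ is the face $\R^S_{\ge0}$. So round $1$ is defined. To check nestedness, let $\sigma$ be a cone of $\Sigma_1$ whose supports have linked union $S$. We may assume $|S|\ge2$. Since $\Sigma_1$ refines the star subdivision of $\R^S_{\ge0}$, the cone $\sigma$ lies in $\R_{\ge0}1_S+\R_{\ge0}^T$ for some $T\subsetneq S$. Some generator of $\sigma$ is not in $\R^T_{\ge0}$, and that generator has support $S$.

The later rounds are defined by induction and Lemma~\ref{lem:mediant}, provided that nestedness is preserved. Consider a new cone $\{v\}\cup\tau$ of the star subdivision at $P=P(v)$. Its supports have the same union as those of the old cone $\tau\cup P$. If this union is linked, it is the support of a member of $\tau$ or of $P$. In the second case it is also the support of $v$.
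\end{proof}

\subsection{The algorithm}
\begin{proposition}\label{prop:algorithm}
Start the algorithm of level $r$ from the chosen order on $E$. It succeeds on $\ell\in M^E$ if $\ell$ lies on $\Sigma_r$, and fails otherwise. In the first case its final list is the expansion of $\ell$.
\end{proposition}
\begin{proof}
We follow $\ell$ through the subdivisions. Suppose that at some moment of round $m\le r$ it lies on the current fan, and that the current list is its expansion $\sum_{u\in\sigma}y_uu$ in list order. This holds at the start.

A star subdivision at $P\not\subset\sigma$ does not change the expansion. If $P\subset\sigma$, then $\sigma$ is cut into the pieces on which a given one of the coordinates indexed by $P$ is smallest. So $\ell$ lies on the new fan exactly when $\{y_u:u\in P\}$ has a smallest element. In that case step (3) gives the new expansion. Otherwise $\ell$ lies on no later fan either.

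It remains to see that step (2) selects the next centre contained in $\sigma$. Let $I\subset\sigma$ be admissible. Then $u_I$ is an atom in the relative interior of the cone $I$. It has therefore not been inserted yet, and $h(u_I)\ge m$. If $h(u_I)=m$, then $P(u_I)$ is still a cone, so $I=P(u_I)$. Thus
\begin{equation}\label{eq:centres}
\{I\text{ admissible}:h(u_I)=m\}=\{\text{remaining centres of round $m$ in }\sigma\}.
\end{equation}
If this set is non-empty, its lexicographically first member is the next centre that affects $\sigma$. If it is empty, $\sigma$ survives round $m$ and we pass to the next round. After round $r$ there are no admissible sets.
\end{proof}

The next statement is what allows the construction to descend to $\Mf$.

\begin{proposition}\label{prop:independent}
The fan $\Sigma_r$ does not depend on the order on $E$.
\end{proposition}
\begin{proof}
Every cone has a lattice point $x$ in its relative interior, and the algorithm applied to $x$, with $M=\N$, finds that cone. Call two lists, both sorted by decreasing size of support, \emph{equivalent} if they contain the same pairs and any two overlapping atoms occur in the same order. All initial lists for $x$ are equivalent. It suffices to show that the class of the list after round $m$ is determined by its class before that round.

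Call the atoms present before round $m$ \emph{old}. We define certain \emph{moves} on lists. Each applies step (3) to a set of old atoms.

For $m=1$, let $T$ be the set of edges whose unit vectors are still in the list. There is one move for each block of $T$ with at least two elements. By \eqref{eq:centres}, the algorithm selects a maximal linked subset of $T$, so it makes one of these moves.

For $m\ge2$, we consider partners only among the old atoms still in the list. Call an old atom $w$ \emph{ready} if it has a partner, and no earlier old atom overlapping $w$ has one. Let $P_w$ consist of $w$ and those partners of $w$ that overlap no earlier partner of $w$. There is one move for each ready $w$, and it uses the set $P_w$.

We check that the algorithm makes one of these moves. By \eqref{eq:centres} and Lemma~\ref{lem:mediant}, it takes the first old atom $w$ that has a partner, and this $w$ is ready. It then runs through the partners of $w$ in order, keeping each one that is disjoint from those already kept. So it keeps every partner in $P_w$. If a partner $u$ overlaps an earlier partner, let $u'$ be the first such. Then $\supp u\subset\supp u'$. A still earlier partner overlapping $u'$ would have support containing that of $u$, which is impossible. Hence $u'\in P_w$ is kept and $u$ is not. The selected set is therefore $P_w$.

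In both cases the round ends exactly when no move is available. The available moves and their effects depend only on the equivalence class of the list. Every move deletes an old atom, so every sequence of moves is finite.

Two different available moves involve disjoint sets of edges. For $m=1$ this is clear. For $m\ge2$, two ready atoms cannot overlap, and all members of $P_w$ are supported in $\supp w$. Each of the two moves leaves the other available, with the same set and the same coefficients. Indeed, shrinking one block of $T$ does not change the other blocks, and deleting old atoms creates no partners. The two atoms created are disjoint, so performing the moves in either order gives equivalent lists.

By the diamond lemma \cite{newman}, a terminating rewriting system in which any two moves from the same state can be continued to a common state has a unique final state for each initial state. This proves the claim.
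\end{proof}

\begin{corollary}\label{cor:system}
The fans $\Sigma_r(\Gamma)$ form a system of smooth subdivisions. They contain every aligned cone whose atoms have height at most $r$.
\end{corollary}
\begin{proof}
Compatibility with isomorphisms is Proposition~\ref{prop:independent}. If $x\in\N^E$ is supported in $S$, the algorithm runs identically on $\Gamma$ and on $\Gamma_S$. This gives compatibility with faces.

Let $\{v_1,\dots,v_k\}$ be aligned with heights at most $r$, and put $x=\sum v_i$. An admissible set involves only one block of $\supp x$. So the run on $x$ interleaves the runs on the $v_i$. Each $v_i$ is a ray, so the final list consists of the pairs $(v_i,1)$. Hence $\{v_1,\dots,v_k\}$ is a cone.
\end{proof}

\subsection{Polarisations}
\begin{proposition}\label{prop:polar}
For all $r$ and $n$, the system $\Sigma_r$ has a polarisation on the graphs with at most $n$ edges.
\end{proposition}
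\begin{proof}
A \emph{labelling} of such a graph is an injection $\iota\colon E\to\{1,\dots,n\}$. It orders $E$, and so determines a sequence of star subdivisions. Restricted to a face $\R^S_{\ge0}$, this sequence is the one for $(\Gamma_S,\iota|_S)$.

We first index the subdivisions uniformly over all labelled graphs. The \emph{pedigree} of a unit vector is its label. The pedigree of any other atom $v$ is the set of pedigrees of the members of $P(v)$. A pedigree determines the atom as a vector indexed by labels, and it does not change when edges outside the support are contracted. Only finitely many pedigrees of height at most $r$ occur. The rules defining the order of insertion (by height, then lexicographically) and the list order (by size of support, then by insertion) refer only to pedigrees. By induction on the height they give total orders on the set of all these pedigrees. Number the pedigrees other than labels $1,\dots,N$ in order of insertion.

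If $(\Gamma,\iota)$ has an atom $v$ with the $j$th pedigree, consider the fan just after $v$ is inserted. Let $\psi_j$ be the function that is linear on its cones, equal to $1$ at $v$ and to $0$ on the other rays. If there is no such atom, put $\psi_j=0$. These functions are non-negative, have integer slopes and are compatible with faces. Put
\[
\phi_{\Gamma,\iota}=\sum_{j=1}^NK^{N-j}\psi_j .
\]
On a cone that is divided by the insertion of $v$, the function $\psi_j$ is the minimum of the coordinates indexed by $P(v)$. So across each interior wall of $\Sigma_r(\Gamma)$ some $\psi_j$ bends, and the first that does so bends concavely. Hence $\phi_{\Gamma,\iota}$ is strictly concave for all large integers $K$. One $K$ works for all of the finitely many labelled graphs.

Finally put $\phi_\Gamma=(n-|E|)!\sum_\iota\phi_{\Gamma,\iota}$. By Proposition~\ref{prop:independent} all summands are strictly concave for the same fan. The sum is invariant under isomorphisms. It is compatible with faces, because a labelling of $S$ extends to $E$ in $(n-|S|)!/(n-|E|)!$ ways.
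\end{proof}

\section{Smooth compactifications}
\subsection{The stack of Euclidean log curves}
\begin{definition}
Let $\ELC_r\subset\LC$ be the full subcategory of $r$-Euclidean log curves. We put $\ELC_0=\LC$.
\end{definition}

\begin{theorem}\label{thm:tower}
For $r\ge1$, the stack $\ELC_r$ is represented by a smooth small compactification $\Min(\ELC_r)$ of $\Mt^{\le r}$. Moreover:
\begin{enumerate}
\item Over each chart, $\Min(\ELC_r)\to\Min(\ELC_{r-1})$ is a composite of blowups in smooth closed strata.
\item Over the locus of curves with at most $n$ nodes, $\Min(\ELC_r)\to\Mf$ is a log blowup.
\item For $s\ge2r$, the largest open substack over which $\Min(\ELC_s)\to\Min(\ELC_r)$ is an isomorphism is $\Mt^{\le r}$.
\end{enumerate}
\end{theorem}
\begin{proof}
We have $\ELC_r=\LC_{\Sigma_r}$ by Propositions~\ref{prop:algorithm} and~\ref{prop:independent}. By Proposition~\ref{prop:fans} and Corollary~\ref{cor:system}, the system $\Sigma_r$ is smooth, contains $\mathcal A_{\{1,\dots,r\}}$ and has the same rays. Proposition~\ref{prop:dictionary} now gives the first statement. Part (1) holds by construction, and part (2) follows from Proposition~\ref{prop:polar}.

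For (3) we must show that a cone of $\Sigma_r$ is a cone of $\Sigma_s$ exactly when it is aligned. Aligned cones survive by Corollary~\ref{cor:system}. If the generators of a cone of $\Sigma_r$ are pairwise disjoint, then by nestedness each block of the union of their supports is a single support, so the cone is aligned. Any other cone has overlapping generators $u,u'$. It contains the atom $u+u'$, which has height at most $2r$ and is therefore a ray of $\Sigma_s$.
\end{proof}

Part (3) says that $\Mt$ is the locus where the tower stabilises.

\subsection{A single log ideal}
For $n\ge2$ let $B_n$ be the graph with two vertices joined by $n$ edges. Its linked sets are the singletons and the whole edge set. The following lemma builds a system of fans from data on the graphs $B_n$ alone. It extends the recursion used at level one in \cite{AP}.

\begin{lemma}\label{lem:glue}
For each $n\ge2$ let $\Phi^n$ be a simplicial subdivision of $\R^n_{\ge0}$, invariant under the symmetric group $S_n$, whose rays are the unit vectors and the primitive vectors in $D^n$. Define $\Phi(\Gamma)$ by induction on $|E|$ as follows.
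\begin{enumerate}
\item If $|E|\le1$, it is the fan of faces of $\R^E_{\ge0}$.
\item If $E$ has several blocks $B$, it is the product of the fans $\Phi(\Gamma_B)$.
\item If $E$ is linked and $|E|=n\ge2$, write each cone of $\Phi^n$ as $W+\R^T_{\ge0}$, where $W$ is spanned by vectors of full support and $T\subsetneq E$. Subdivide it into the cones $W+\tau$ with $\tau\in\Phi(\Gamma_T)$.
\end{enumerate}
Then $\Phi$ is a system of simplicial subdivisions, and $\Mf_\Phi$ is a small compactification of $\Mt^D$. If all $\Phi^n$ are smooth, so is $\Phi$.
\end{lemma}
\begin{proof}
We use induction on $|E|$. The proper faces of $\R^n_{\ge0}$ are cones of $\Phi^n$, since they contain no further rays. In (3), the subdivisions of different cones agree on common faces by the induction hypothesis. Taking $W=0$ shows that the restriction to $\R^T_{\ge0}$ is $\Phi(\Gamma_T)$. In (2), compatibility with a face $\R^S_{\ge0}$ holds because the blocks of $S$ are the blocks of the sets $S\cap B$. Compatibility with isomorphisms follows from $S_n$-invariance.

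The sums $W+\R^T_{\ge0}$ are direct, and they are direct on lattices if $\Phi^n$ is smooth. So the cones of $\Phi(\Gamma)$ are simplicial, respectively smooth. By induction its rays are the atoms with non-zero entries in $D$. By (2) applied to the graphs $\Gamma_S$, it contains every aligned cone on these atoms. Now apply Proposition~\ref{prop:dictionary}.
\end{proof}

We apply this with $D=\{1,\dots,r\}$ and $\Phi^n=\Sigma_r(B_n)$. The lengths of a tropical curve lie on $\Phi(\Gamma)$ exactly when the following recursive condition holds.

\begin{definition}
A tropical curve $(\Gamma,\ell)$ is \emph{blockwise $r$-Euclidean} if each block $B$ with $n\ge2$ edges satisfies two conditions. First, the algorithm of level $r$ succeeds on $\ell|_B$, regarded as a length function on $B_n$. Second, if $T\subsetneq B$ is the set of edges whose unit vectors remain in the final list, then $\Gamma_T$, with their coefficients as lengths, is blockwise $r$-Euclidean. Let $\BLC_r\subset\LC$ consist of the log curves that are blockwise $r$-Euclidean at all geometric points.
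\end{definition}

\begin{theorem}\label{thm:single}
The stack $\BLC_r$ is represented by a smooth small compactification of $\Mt^{\le r}$, which is the log blowup of $\Mf$ in a log ideal.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:glue} and Proposition~\ref{prop:dictionary}, we only need a polarisation of $\Phi$ on all graphs. Proposition~\ref{prop:polar} gives an $S_n$-invariant strictly concave function $\theta_n$ for $\Phi^n$ with integer slopes. Subtracting a multiple of the sum of the coordinates, we may assume that $\theta_n$ vanishes on the unit vectors. Then it vanishes on all proper faces and is non-negative.

Define $\phi_\Gamma$ by induction, following the cases of Lemma~\ref{lem:glue}. In case (1) take $0$, and in case (2) take the sum over the blocks. In case (3), for $w\in W$ and $x\in\R^T_{\ge0}$ put
\[
\phi_\Gamma(w+x)=c_n\theta_n(w+x)+\phi_{\Gamma_T}(x).
\]
The second term is well defined and continuous by compatibility with faces. It has integer slopes because $\Phi^n$ is smooth. On each maximal cone of $\Phi^n$ it is strictly concave for the induced subdivision. So $\phi_\Gamma$ is strictly concave when the integer $c_n$ is large, and one $c_n$ works for all graphs with $n$ edges. Since $\theta_n$ vanishes on proper faces, $\phi_\Gamma$ restricts to the functions already chosen.
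\end{proof}

The next proposition completes the proof of Theorem~\ref{in:single}. It also shows that the bound on the number of nodes in Theorem~\ref{in:tower} cannot be dropped.

\begin{proposition}\label{prop:notboth}
Let $\Sigma'$ and $\Sigma''$ be systems of smooth subdivisions whose rays are the atoms of height at most $2$ and at most $3$ respectively. If $\Sigma''$ refines $\Sigma'$, then $\Mf_{\Sigma''}$ is not the log blowup of $\Mf$ in a log ideal.
\end{proposition}
\begin{proof}
Suppose that it is. At a cycle of $n$ rational curves, the minimum of the linear forms in the ideal is a strictly concave function $\phi$ for $\Sigma''(\Gamma)$, with integer slopes. Here $\Gamma$ is the $n$-gon, in which all non-empty sets of edges are linked. Let $\e_1,\e_2$ be two of the unit vectors, and put $z=2\e_1+\e_2$. The number $C=\phi(z)-\phi(\e_1+\e_2)$ is determined by the ideal at the cycle of two rational curves, so it is bounded independently of $n$.

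The set $\{\e_1,z\}$ is a cone of $\Sigma'(\Gamma)$. Extend it to a maximal cone $\{\e_1,z,w_3,\dots,w_n\}$. Each $\e_1+w_i$ is an atom and not a ray of $\Sigma'$, so $w_i$ has first coordinate $2$. Looking at first coordinates, the only further rays of $\Sigma''$ in this cone are $\e_1+z$ and the $\e_1+w_i$. In particular $\{z,w_i\}$ is a cone of $\Sigma''$, and concavity gives
\[
\phi(z)+\phi(w_i)=\phi(z+w_i)\ge\phi(\e_1+\e_2)+\phi(\e_1+w_i).
\]
Thus the integers $\delta_i=\phi(\e_1+w_i)-\phi(w_i)$ satisfy $0\le\delta_i\le C$.

For $i\ne j$, the fan $\Sigma''$ triangulates the cone $\{\e_1,w_i,w_j\}$ with the two extra rays $\e_1+w_i$ and $\e_1+w_j$. In either of the two such triangulations, exactly one of $\{\e_1+w_i,w_j\}$ and $\{\e_1+w_j,w_i\}$ is a cone. These pairs have the same sum, so strict concavity gives $\delta_i\ne\delta_j$. Hence $n-2\le C+1$, which is false for large $n$.
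\end{proof}

\section{The stacks \texorpdfstring{$\Mt^D$}{MD} and \texorpdfstring{$r$}{r}-rich log curves}
In this section we prove Theorem~\ref{in:D}.

\begin{proposition}\label{prop:simplicial}
There is a system $\Phi$ of simplicial subdivisions such that $\Mf_\Phi$ is a small compactification of $\Mt^D$.
\end{proposition}
\begin{proof}
We construct the fans $\Phi^n$ needed in Lemma~\ref{lem:glue}. Let $R$ consist of the unit vectors and the primitive vectors in $D^n$. Choose an $S_n$-invariant function $\omega\colon R\to\R$, close to the Euclidean norm, whose values on the different orbits are linearly independent over $\Q$. Extend it homogeneously to the rays through $R$. Let $\Phi^n$ be the associated regular subdivision \cite{DRS}. Its cones are spanned by the sets
\[
R_L=\{v\in R:L(v)=\omega(v)\},
\]
where $L$ runs over the linear forms with $L\le\omega$ on $R$. It is $S_n$-invariant.

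For $v\in R$, take $L=\omega(v)\langle v,\cdot\rangle/\|v\|^2$. By the Cauchy--Schwarz inequality, $L<\omega$ on $R\setminus\{v\}$ if $\omega$ is close enough to the norm. So every element of $R$ is a ray.

Let $v\ne v'$ be primitive vectors of $D^n$ in the same orbit. Let $p$ and $q$ be their coordinatewise maximum and minimum. These lie in $D^n$, so they are multiples of elements of $R$. We have
\[
p+q=v+v',\qquad\|p\|^2+\|q\|^2=2\|v\|^2,\qquad\|p\|>\|q\|.
\]
Hence $\|p\|+\|q\|<\|v\|+\|v'\|$, and we may assume that the same strict inequality holds for $\omega$. Then $v$ and $v'$ cannot both lie in one $R_L$, since that would give $\omega(v)+\omega(v')=L(p)+L(q)\le\omega(p)+\omega(q)$.

Finally, suppose that $\sum_{v\in R_L}c_vv=0$ with $c_v\in\Q$. Applying $L$ gives $\sum c_v\omega(v)=0$. Each orbit of vectors of full support meets $R_L$ at most once, so $c_v=0$ for these vectors. The remaining vectors are unit vectors, so all $c_v$ vanish. Thus $\Phi^n$ is simplicial.
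\end{proof}

In the next statement the compactification need not be given by fans.

\begin{proposition}\label{prop:necessary}
The stack $\Mt^D$ has a smooth small compactification if and only if $D=\{1,\dots,r\}$, where $r=\max D$.
\end{proposition}
\begin{proof}
Sufficiency is Theorem~\ref{thm:tower}. For necessity, take a chart $U\to\A^2$ at a $2$-gon. Let $\mathcal O$ be the two-dimensional local ring of $U$ at a generic point of the locus where both coordinates vanish. Let $V\subset X$ be the pullbacks to $\mathcal O$ of $\Mt^D$ and of a smooth small compactification. Let $\Delta$ be the subdivision of $\R^2_{\ge0}$ with the same rays as $\mathcal A_D$, and let $Y$ be the pullback of $X_\Delta$ to $\mathcal O$.

Both $X$ and $Y$ are normal, two-dimensional and proper over $\mathcal O$, and both contain $V$ with finite complement. Let $Z$ be the closure of $V$ in $X\times_{\mathcal O}Y$. By separatedness, $Z\setminus V$ lies in the product of the two complements. So the projections of $Z$ to $X$ and to $Y$ are finite and birational, and hence are isomorphisms. Therefore $Y$ is regular and $\Delta$ is smooth.

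The vector $(r,1)$ is a ray of $\Delta$. Suppose that $(k,1)$ is not a ray, for some $1\le k<r$. Then it is a combination, with positive integer coefficients, of the two generators of a cone of $\Delta$. By the second coordinate, one of the generators is $(1,0)$. This cone then has $(r,1)$ in its interior, a contradiction. So every $(k,1)$ with $1\le k\le r$ is a ray, that is, $k\in D$.
\end{proof}

The divisors of $r$ form the set $\{1,\dots,r\}$ only for $r\le2$. This finishes the proof of Theorem~\ref{in:D}.

\section{Comparison to work by Spelier}
Recall from \cite{spelier} that $\WRLC_1$ consists of the log curves for which, at each geometric point, every cut has a shortest edge.

\begin{proposition}\label{prop:one}
We have $\ELC_1=\WRLC_1$.
\end{proposition}
\begin{proof}
As in the proof of Proposition~\ref{prop:independent}, each step of the algorithm of level one acts on a block $B$ of the set $T$ of remaining edges. Write $y_e$ for the coefficients of these edges.

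Suppose that every cut contained in $T$ has a smallest coefficient. Any two edges of $B$ lie in a cut contained in $B$, so their coefficients have a common lower bound among the $y_e$ with $e\in B$. As $B$ is finite, it has a smallest coefficient, and the step does not fail. Each cut contained in $T$ lies in $B$ or is disjoint from it, so the assumption still holds after the step. Hence weakly rich curves are $1$-Euclidean.

Conversely, suppose that the algorithm succeeds, and let $c$ be a cut with at least two edges. While $c\subset T$, the cut is admissible and lies in one block. So the algorithm continues, and it decreases all coefficients in $c$ by the same amounts. An edge of $c$ that is deleted first is therefore a shortest edge of $c$.
\end{proof}

\begin{remark}\label{rem:notsmall}
For $r>1$ the two constructions differ. The fan of $\WRLC_r$ on the triangle is cut out by the planes $\lambda x_i=\lambda'x_j$ with $\lambda,\lambda'\mid r$ \cite[Section~6]{spelier}. It therefore has the ray $(r^2,r,1)$, whose divisor does not belong to $\Mt^{\le r}$. So neither $\Min(\WRLC_r)$ nor any resolution of it is a small compactification of $\Min(\RLC_r)$ or of $\Mt^{\le r}$.
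\end{remark}

\end{document}
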